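\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\mathsf{Re}\,}

\begin{document}
\title[Local solvability with optimal gain]{Local solvability with optimal gain of smoothness for degenerate second order operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mixed-type operators $\sum X_j^*fX_j+X_{N+1}+iX_0+a_0$ of Federico and Parmeggiani near the zeros of $f$. We keep their transversality hypothesis and replace the other two by either a one-sided commutator condition or a Levi-type condition involving no commutators. We prove $H^{s-1/r}$ to $H^s$ local solvability for all $s$ below an explicit threshold, which is optimal in the class. Here $r$ is the step of the full system of vector fields, $X_{N+1}$ having weight two. Under the Levi-type condition, and in particular for all real operators, $1/r$ is exactly the best gain. For a translation invariant subclass, the one-sided condition is necessary and sufficient for local solvability.
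\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the operators
\begin{equation}\label{P}
P=\sum_{j=1}^NX_j^*fX_j+X_{N+1}+iX_0+a_0
\end{equation}
on an open set $\Omega\subset\R^n$, where
\begin{itemize}
\item $V_j=iX_j$, $0\le j\le N+1$, are smooth real vector fields;
\item $a_0\in C^\infty(\Omega;\mathbb{C})$ and $f\in C^\infty(\Omega;\R)$.
\end{itemize}
We work near a point $x_0$ of $S=f^{-1}(0)$, across which the principal symbol changes sign. We write $X_j(x,\xi)$ for the symbols and put $e=\sum_{j=1}^NX_j(x,\xi)^2$.

Federico and Parmeggiani \cite[Theorem 2.5]{FP2} studied \eqref{P} under the local hypotheses
\begin{itemize}
\item[(HM1)] $V_0f(x_0)>0$;
\item[(HM2)] $\{X_0,X_j\}^2\le C(e+X_0^2)$ for $1\le j\le N+1$;
\item[(HM3)] $|(\operatorname{div}V_0)X_{N+1}|^2\le C(e+X_0^2)$.
\end{itemize}
They proved that $Pu=v$ has a local solution in $L^2$ if $v\in L^2$, and also if $v\in H^{-1/k}$ when the brackets of $V_0,\dots,V_N$ of length at most $k$ span at $x_0$. Their result extends \cite{FP1}, where $X_{N+1}=0$, and the work of Colombini, Cordaro and Pernazza \cite{CCP} on generalizations of Kannai's example \cite{Ka}. See \cite{FP3} for a survey.

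The closest subsequent result known to us is due to Federico \cite{F}. She allows a different $f_j$ in each summand and obtains $L^2$ solvability without (HM3) when $[X_0,X_j]=0$ for $j\le N$. She also observes that her argument works whenever the commutator with $X_0$ has a suitable lower bound. The removal of (HM3) at the $L^2$ level is thus in substance hers. For real operators, Zuily \cite{Z}, Beals and Fefferman \cite{BF} and Akamatsu \cite{A} gave conditions for the hypoellipticity of $P^*$, hence for the solvability of $P$; in general $P^*$ is not hypoelliptic. Dencker's sufficient condition \cite{D} needs a nondegenerate Hessian along an involutive double characteristic manifold, and so does not apply where $f$ and $e$ both vanish.

Theorem \ref{main} below contains \cite[Theorem 2.5]{FP2} and goes beyond these results in three ways. First, no commutator hypothesis is needed, even for the sharp gain, if $X_{N+1}$ satisfies a Levi-type condition. Second, $X_{N+1}$ contributes to the gain. For example, $f(x)\Delta_x+i\partial_t$ gains exactly half a derivative, where \cite{FP2} gives no gain and requires $f$ to be harmonic. Third, solutions are obtained in $H^s$ for all $s$ below a threshold that cannot be raised in the class.

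We also show that (HM1) alone does not imply solvability, even under H\"ormander's condition and even if $X_{N+1}$ is a multiple of one of $X_1,\dots,X_N$. We do not characterize solvability in the whole class \eqref{P}. Without the Levi-type condition, we locate the best gain of an individual operator in general only within a factor two.

The proof starts from $L^2$ estimates with two multipliers: $V_0$, as in \cite{FP2,F}, and a modification of $\operatorname{sgn}f$, in the manner of Nirenberg and Treves. The gain comes from a version with parameters of the estimates of H\"ormander \cite{H2} and Rothschild and Stein \cite{RS}. We prove it by Kohn's commutator argument \cite{Ko} with an adapted weight, an idea found in \cite{BCN}. The threshold comes from an estimate near the conormal bundle of $S$, similar to the radial point estimates of Melrose and Vasy (see \cite{V}).

We use the terminology of \cite{FP1}.

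\begin{definition}
$P$ is \emph{$H^s$ to $H^{s'}$ locally solvable} at $x_0$ if there is a neighborhood of $x_0$ in which $Pu=v$ has a solution $u\in H^{s'}_{\rm loc}(\Omega)$ for every $v\in H^s_{\rm loc}(\Omega)$. The \emph{gain} is $s'-s$. We say \emph{locally solvable} when the data are smooth and the solutions are distributions.
\end{definition}

We denote by $\|\cdot\|_s$ the $H^s$ norm, and $\|\cdot\|=\|\cdot\|_0$. Fourier multipliers are identified with their symbols. For a word $I=(i_1,\dots,i_l)$ we put $|I|=l$ and $V_I=[V_{i_1},[\dots,V_{i_l}]]$. The \emph{step} of a family of vector fields is the least $k\le\infty$ such that its brackets of length at most $k$ span at $x_0$. We agree that $1/\infty=0$.

Section \ref{s2} contains the main theorem and the proof of solvability, and Section \ref{s3} gives examples. Section \ref{s4} deals with necessary conditions. The examples in Section \ref{s5} show the limits of the theorem.

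\section{The mixed-type case}\label{s2}

We assume (HM1) and one of the following hypotheses. The inequalities are to hold for $x$ near $x_0$ and all $\xi$, with some constant $C$ and some smooth real function $\mu(x)$.
\begin{itemize}
\item[(A)] Both of the following hold:
\begin{itemize}
\item[(A1)] $f\{X_0,e\}\ge-C|f|(e+X_0^2)$;
\item[(A2)] $(\{X_0,X_{N+1}\}-\mu X_{N+1})^2\le C(e+X_0^2)$.
\end{itemize}
\item[(B)] $(X_{N+1}-\mu X_0)^2\le C|f|^\kappa e$ for some $\kappa>0$.
\end{itemize}

\begin{definition}
Let $r_0$ be the step of $V_0,\dots,V_{N+1}$. Let $r$ be defined in the same way, except that each occurrence of $V_{N+1}$ in a bracket counts twice. Thus $r_0\le r\le2r_0$. Put
\[
\beta=\frac{\sum_{j=1}^N(V_jf(x_0))^2}{V_0f(x_0)},\qquad s_*=\frac12+\frac1\beta\in\Bigl(\frac12,\infty\Bigr].
\]
\end{definition}

\begin{remark}
(HM2) implies (A), and (B) always holds when $X_{N+1}=0$. In cases (ii), (iii) and (iv) of \cite[Theorem 2.5]{FP2}, the step of $V_0,\dots,V_N$ is at most the reciprocal of the gain stated there, and $r$ is at most that step. So that theorem follows from the case $s=0$ of the next one.
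\end{remark}

\begin{theorem}\label{main}
Let $P$ satisfy (HM1) and either (A) or (B) at $x_0\in S$. Let $s<s_*$.
\begin{itemize}
\item[(i)] $P$ is $H^{s-1/r}$ to $H^s$ locally solvable at $x_0$.
\item[(ii)] A positive gain is possible if and only if $V_0,\dots,V_{N+1}$ satisfy H\"ormander's bracket condition at $x_0$.
\item[(iii)] Under (B) we have $r=r_0$, and $P$ is $H^{s-\sigma}$ to $H^s$ locally solvable at $x_0$ if and only if $\sigma\le1/r$.
\end{itemize}
\end{theorem}

We first reduce to a normal form. Choose coordinates $(t,y)$ centered at $x_0$, with dual variables $\xi=(\tau,\eta)$, such that $V_0=\partial_t$ and $f=b^2t$ with $b>0$. Conjugation by the square root of the Jacobian makes the change of variables unitary. It replaces $X_j$ by $X_j+i\gamma_j$ with $\gamma_j$ a real function, and this changes only $a_0$ in \eqref{P}.

Now replace $X_j$ by $bX_j$ for $1\le j\le N$, and $f$ by $t$. The operator, the hypotheses and the numbers $r,r_0,\beta$ are unchanged. We then have $\beta=\sum_{j=1}^N(V_jt)(0)^2$ and
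\begin{equation}\label{Q}
Q:=P^*=\sum_{j=1}^NX_j^*tX_j+Y-\partial_t+c,\qquad Y=\tfrac12(X_{N+1}+X_{N+1}^*),
\end{equation}
where $c$ is a smooth function. We cut off $X_1,\dots,X_{N+1}$ and $c$ away from the origin, so that their coefficients lie in $C_0^\infty(\R^n)$. We write $B_\delta$ for the ball of radius $\delta$ about the origin.

The key estimate is the following.

\begin{proposition}\label{key}
Under the hypotheses of Theorem \ref{main}, for every $s>-s_*$ there are $\delta,C>0$ such that
\[
\|u\|_{s+1/r}\le C\|Qu\|_s,\qquad u\in C_0^\infty(B_\delta).
\]
\end{proposition}

Its proof requires three lemmas.

\begin{lemma}\label{coord}
Let $\mathcal F$ be a finite family of real vector fields containing $\partial_t$, and let $k\ge1$ be an integer not exceeding its step. There are coordinates $z$ centered at $x_0$ and integers $1\le w_1\le\dots\le w_n=k$ such that
\begin{equation}\label{priv}
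|Wz_i|\le C\Bigl(\sum_l|z_l|^{1/w_l}\Bigr)^{w_i-1},\qquad W\in\mathcal F,\quad1\le i\le n.
\end{equation}
Moreover, under (B) the step of $V_0,\dots,V_N$ equals both $r$ and $r_0$.
\end{lemma}

\begin{proof}
For a family of step exactly $k$, the first assertion is the existence of privileged coordinates \cite[\S\S4--5]{Be}. We reduce to that case by adjoining the fields $t^{k-1}\partial_{y_i}$. Their brackets with $\partial_t$ produce $\partial_{y_i}$ at length $k$, while every shorter bracket involving them vanishes at the origin.

Let $r'$ be the step of $V_0,\dots,V_N$, and apply this to that family with a finite $k\le r'$. By (B), $V_{N+1}$ also satisfies \eqref{priv}. Hence each of $V_0,\dots,V_{N+1}$ lowers the weighted order of vanishing of a function by at most one. It follows that $V_Iz_n(0)=0$ for $|I|<k$, so $r_0\ge k$. Therefore $r'\le r_0\le r\le r'$.
\end{proof}

\begin{lemma}\label{bracket}
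Let $W_0,\dots,W_p$ be smooth real vector fields near the closure of a ball $U$. Let $\mathcal J$ be a finite set of words such that the $W_J$, $J\in\mathcal J$, span at each point of $\overline U$. There is a constant $C$ with the following property.

Let $0<h\le1$ and $\varepsilon_0,\dots,\varepsilon_p\in[h^2,h]$. Put $\varepsilon_I=\prod_l\varepsilon_{i_l}$, $Z_I=\varepsilon_IW_I$ and $\gamma=\min_{\mathcal J}\varepsilon_J$. If $v,g_0,\dots,g_p\in C_0^\infty(U)$ and $Z_0v=g_0+\sum_{j\ge1}Z_jg_j$, then
\[
\|v\|\le C\bigl(\cA+\gamma^{-1}\|v\|_{-1}\bigr),\qquad \cA:=\sum_{j\ge1}\|Z_jv\|+\sum_{j\ge0}\|g_j\|.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty$ equal to $1$ on $U$ and supported where the $W_J$ span. Cut off the $W_j$ away from $\operatorname{supp}\chi$. Adjoin the fields $(1-\chi)\partial_i$, with parameter $h$, to the family and to $\mathcal J$. They annihilate $v$, so $\cA$ and $\gamma$ are unchanged. Now every vector field with coefficients in $C_b^\infty(\R^n)$ is a $C_b^\infty$ combination of the $W_J$. Below, ``bounded'' means bounded uniformly in the parameters.

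Let $L=2\max_{\mathcal J}|J|$; all words below have length at most $L$. Let $\mathcal D$ be the class of operators $c+\sum c_IZ_I$ with coefficients bounded in $C_b^\infty$. Then $[Z_I,Z_{I'}]\in\mathcal D$. If $|I|+|I'|\le L$, this follows from the Jacobi identity. Otherwise it follows from $\varepsilon_I\varepsilon_{I'}\le h^L\le\gamma$ and the spanning property. So $\mathcal D$ is stable under adjoints and under commutation with the $Z_I$.

The operator $\cH=1+\sum Z_I^*Z_I$ is positive and uniformly elliptic, hence invertible on $\bigcap_sH^s$. Consider the dual norms $|u|_\pm^2=(\cH^{\pm1}u,u)$. Since $\gamma\|u\|_1\le C|u|_+$, we have
\begin{equation}\label{minus}
|v|_-\le C\gamma^{-1}\|v\|_{-1}.
\end{equation}
Elements of $\mathcal D$ are bounded from $|\cdot|_+$ to $L^2$ and from $L^2$ to $|\cdot|_-$. The commutator $[Z_I,\cH]$ is a sum of products of two such elements, so it is bounded from $|\cdot|_+$ to $|\cdot|_-$. For $Z\in\mathcal D$ it follows that
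\begin{equation}\label{star}
\cH^{-1}Z\quad\text{and}\quad[Z_I,\cH^{-1}Z]\quad\text{are bounded from $L^2$ to }|\cdot|_+.
\end{equation}
Consequently $T=Z'\cH^{-1}Z$ and $[Z_I,T]$ are bounded on $L^2$ for $Z,Z'\in\mathcal D$.

We may assume $\|v\|=1$ and $\cA\le1$. For such $T$ and every generator $Z_j$,
\begin{equation}\label{claim}
|(Z_jv,Tv)|\le C\cA.
\end{equation}
This is clear for $j\ge1$. For $j=0$, write
\[
(Z_0v,Tv)=(g_0,Tv)+\sum_{j\ge1}(g_j,Z_j^*Tv)
\]
and use $\|Z_j^*Tv\|\le C(\|Z_jv\|+1)\le C$.

Put $n_I=|Z_Iv|_-$. By \eqref{claim}, $n_I^2\le C\cA$ if $|I|=1$. If $Z_I=[Z_j,Z_{I'}]$ and $w=\cH^{-1}Z_Iv$, then
\[
n_I^2=(Z_{I'}v,Z_j^*w)-(Z_jv,Z_{I'}^*w).
\]
By \eqref{star}, $Z_j^*w=-\cH^{-1}Z_IZ_jv+w'$ with $|w'|_+\le C$. Hence
\[
n_I^2\le|(Z_I^*\cH^{-1}Z_{I'}v,Z_jv)|+Cn_{I'}+|(Z_jv,Z_{I'}^*w)|\le C(\cA+n_{I'}).
\]
By induction, $n_I\le C\cA^{2^{-L}}$ for all $I$. Finally, $|Z_I\cH^{-1}v|_+\le C$ by \eqref{star}, so
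\[
1=(\cH v,\cH^{-1}v)=|v|_-^2+\sum(Z_Iv,Z_I\cH^{-1}v)\le|v|_-^2+C\cA^{2^{-L}}.
\]
Thus either $|v|_-\ge1/2$, or $\cA$ is bounded below by a positive constant. With \eqref{minus}, this proves the lemma.
\end{proof}

\begin{lemma}\label{L2}
Assume (A) or (B). There are $\delta_0,C>0$ such that, for $0<\delta\le\delta_0$ and $v\in C_0^\infty(B_\delta)$,
\begin{equation}\label{a}
\|v\|+\sum_{j=1}^N\|tX_jv\|\le C\delta\|Qv\|.
\end{equation}
If $r<\infty$, then also
\begin{equation}\label{b}
\|v\|\le C\rho\|Qv\|+C\rho^{-r}\|\langle D_y\rangle^{-1}v\|,\qquad0<\rho\le1.
\end{equation}
\end{lemma}

\begin{proof}
Inequalities between real quadratic symbols, applied to the gradients of the real and imaginary parts of $v$, give pointwise inequalities for $v$. We use the hypotheses only in this way.

\emph{Case (A).} Let $\cN^2=\sum_{j=0}^N\|X_jv\|^2$. Then $\|v\|\le2\delta\cN$ by Poincar\'e's inequality in $t$. Integration by parts gives
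\begin{align*}
2\re(Qv,-\partial_tv)={}&2\|\partial_tv\|^2+\sum_{j=1}^N\Bigl(\|X_jv\|^2+2\re(tX_jv,[\partial_t,X_j]v)\Bigr)\\
&+([\partial_t,Y]v,v)-2\re(cv,\partial_tv).
\end{align*}
By (A1), the sum of the terms containing $[\partial_t,X_j]$ is at least $-C\delta\cN^2$. By (A2), $[\partial_t,Y]=\mu Y+Y'$ with $\|Y'v\|\le C\cN$. From \eqref{Q},
\[
|(\mu Yv,v)|=\Bigl|(Qv+\partial_tv-cv,\mu v)-\sum_j(tX_jv,X_j(\mu v))\Bigr|\le C\delta\cN(\|Qv\|+\cN).
\]
Hence $\cN\le C\|Qv\|$ for small $\delta$, and \eqref{a} follows.

For \eqref{b}, apply Lemma \ref{bracket} with $W_0=V_{N+1}$, $\varepsilon_0=\rho^2$ and $h=\rho$. The other fields are $V_0,\dots,V_N$, each with parameter $\rho$, so we can take $\gamma\ge\rho^r$. By \eqref{Q},
\[
\rho^2V_{N+1}v=g_0-\sum_{j=1}^N\rho V_j(\rho tX_jv),\qquad\|g_0\|\le C\rho^2\|Qv\|.
\]
Thus $\cA\le C\rho\|Qv\|$, and \eqref{b} follows.

\emph{Case (B).} We may take $\kappa\le1$. With $\zeta=1+i\mu$ and a new function $c$,
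\begin{equation}\label{QB}
Q=\sum_{j=1}^NX_j^*tX_j-\zeta\partial_t+X'+c,\qquad|X'v|^2\le C|t|^\kappa\sum_{j=1}^N|X_jv|^2.
\end{equation}
Put
\[
F=\sum_{j=1}^N\int|t||X_jv|^2,\qquad G_\rho=\frac1\rho\int_{|t|<\rho}|v|^2,\qquad G=\sup_{\rho>0}G_\rho<\infty.
\]
Then $\|v\|^2\le\delta G$, and dyadic summation gives $\int|t|^{\kappa-1}|v|^2\le C\delta^\kappa G$.

For $0<\theta\le1$, let $w=\operatorname{sgn}(t)(1+\theta\min(|t|/\rho,1))$. We compute $\re(Qv,w\zeta v)$ by integrating by parts on each side of $t=0$. Since $w$ jumps upward at $t=0$ and $|\zeta|\ge1$,
\[
\re(-\zeta\partial_tv,w\zeta v)\ge\tfrac\theta2G_\rho-C\|v\|^2.
\]
The second order part produces no boundary term, because of the factor $t$. Since $tw\re\zeta\ge|t|$, it contributes at least
\[
F-C\sum_j\Bigl(\frac\theta\rho\int_{|t|<\rho}|t||X_jv||v|+\int|t||X_jv||v|\Bigr)\ge F-C(\theta+\delta)(FG)^{1/2}.
\]
The contribution of $X'$ has modulus at most $C\delta^{\kappa/2}(FG)^{1/2}$. Taking the supremum over $\rho$, we get
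\[
F+\tfrac\theta2G\le C\|Qv\|\|v\|+C(\theta+\delta^{\kappa/2})(FG)^{1/2}+C\delta G.
\]
Fix $\theta$ small, and then $\delta_0\le1$ small. We obtain
\begin{equation}\label{FG}
F+G\le C\|Qv\|\|v\|.
\end{equation}
This gives \eqref{a}, because $\|v\|^2\le\delta G$ and $\sum\|tX_jv\|^2\le\delta F$.

To prove \eqref{b}, take $\psi\in C_0^\infty(\{1/2<|t|<4\})$ equal to $1$ for $1\le|t|\le2$. Let $d$ run over the numbers $2^l\rho\le1$, $l\ge0$. Put $v_d=\psi(t/d)v$, and let $\|\cdot\|_{(d)}$ be the $L^2$ norm over $d/2<|t|<4d$.

Apply Lemma \ref{bracket} to $v_d$ with $W_j=V_j$ for $0\le j\le N$, and with
\[
\varepsilon_0=\rho,\qquad\varepsilon_j=\sqrt{\rho d}\quad(j\ge1),\qquad h=\sqrt\rho.
\]
By Lemma \ref{coord} we can take $\gamma\ge\rho^r$. Solving \eqref{QB} for $\partial_tv$ gives the required identity, with
\begin{gather*}
g_j=-i\sqrt{\rho/d}\,\psi(t/d)\zeta^{-1}tX_jv,\\
|g_0|\le C\rho\Bigl(|Qv|+\sum_{j=1}^N|X_jv|+d^{-1}|v|\Bigr),
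\end{gather*}
all supported in $d/2<|t|<4d$. Since $\rho\le d$, it follows that
\[
\|v_d\|^2\le C\Bigl(\rho\sum_{j=1}^N\||t|^{1/2}X_jv\|_{(d)}^2+\rho^2\|Qv\|_{(d)}^2+\frac\rho d\|v\|_{(d)}^2+\rho^{-2r}\|\langle D_y\rangle^{-1}v\|_{(d)}^2\Bigr).
\]
For $K\ge2$, splitting the sum at $d=K\rho$ gives
\[
\sum_d\frac\rho d\|v\|_{(d)}^2\le C(\log K)\rho G+CK^{-1}\|v\|^2.
\]
Also $\|v\|^2\le\rho G+\sum_d\|v_d\|^2$. Fixing $K$ large, we conclude that
\[
\|v\|^2\le C\bigl(\rho(F+G)+\rho^2\|Qv\|^2+\rho^{-2r}\|\langle D_y\rangle^{-1}v\|^2\bigr).
\]
Now \eqref{b} follows from \eqref{FG}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $R(u)=\|u\|_s+\sum_{j=1}^N\|tX_ju\|_s$ and $\mathcal M=\|Qu\|_s+R(u)$.

\emph{Step 1: the conormal region.} Let $\chi\in C^\infty(\R)$ be even, nondecreasing on $[0,\infty)$, zero on $[0,1]$ and one on $[2,\infty)$. For $M\ge1$ define
\[
\chi_M=\chi\Bigl(\frac{\tau}{M\langle\eta\rangle}\Bigr)\in S^0,\qquad m=|\tau|^s\chi_M\in S^s,\qquad g=\tau m^2.
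\]
The quantity $\cE=\|D_tmu\|$ is comparable to $\|\chi_Mu\|_{s+1}$. We have
\[
\partial_\tau g\ge(1+2s)m^2,\qquad\nabla g\in\tau m\cdot S^s.
\]
By the second property and the symbolic calculus, $\|[X,g]u\|_{-s}\le C(\cE+\|u\|_s)$ for $X=X_j$ and for $X=Y$. Since $i[g,t]=\partial_\tau g$,
\begin{align*}
2\re(-\partial_tu,-igu)&=2\cE^2,\\
2\re(X_j^*tX_ju,-igu)&=((\partial_\tau g)X_ju,X_ju)+2\re(tX_ju,-i[X_j,g]u),\\
2\re(Yu,-igu)&=(i[g,Y]u,u).
\end{align*}
Moreover $|(Qu-cu,gu)|\le C\mathcal M\cE$. Therefore
\begin{equation}\label{rad}
2\cE^2+(1+2s)\sum_{j=1}^N\|mX_ju\|^2\le C\mathcal M(\cE+\|u\|_s).
\end{equation}

Let $u\in C_0^\infty(B_{\delta_1})$, and take $\psi\in C_0^\infty(B_{2\delta_1})$ with $0\le\psi\le1$ and $\psi=1$ on $B_{\delta_1}$. Then $\|mX_ju-\psi X_jmu\|\le C\|u\|_s$. Also $|\eta|\le|\tau|/M$ on $\operatorname{supp}m$. So, given $\epsilon>0$, for $M$ large and $\delta_1$ small we have
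\[
\sum_{j=1}^N\|mX_ju\|^2\le(\beta+\epsilon)\cE^2+C\|u\|_s^2.
\]
The condition $s>-s_*$ says that $2+(1+2s)\beta>0$. Hence we can fix $M$ and $\delta_1$ so that \eqref{rad} yields
\begin{equation}\label{con}
\|\chi_Mu\|_{s+1}\le C\mathcal M,\qquad u\in C_0^\infty(B_{\delta_1}).
\end{equation}

\emph{Step 2: the remaining region.} Take a dyadic partition $\sum_{k\ge0}\varphi_k(\eta)^2=1$, and put $\phi_k=(1-\chi_{4M})\varphi_k$. On $\operatorname{supp}\phi_k$ we have $\langle\xi\rangle\approx\langle\eta\rangle\approx2^k$. For each real $s'$,
\begin{equation}\label{LP}
\|u\|_{s'}^2\le C\|\chi_Mu\|_{s'}^2+C\sum_k4^{ks'}\|\phi_ku\|^2.
\end{equation}
Regard $\Phi=(2^{ks}\phi_k)_{k\ge0}$ as an $\ell^2$-valued symbol of order $s$. We have
\[
[X_j^*tX_j,\Phi]=[X_j^*,\Phi]tX_j+X_j^*t[X_j,\Phi]+X_j^*[t,\Phi]X_j.
\]
Modulo an operator of order $s$, the second term equals $[X_j,\Phi]tX_j$. So the first two terms, applied to $u$, have norm at most $CR(u)$.

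The symbol $[t,\Phi]=i\partial_\tau\Phi$ has order $s-1$ and is supported in $|\tau|\ge4M\langle\eta\rangle$. On the other hand, $\chi_M=1$ for $|\tau|\ge2M\langle\eta\rangle$. So the third term contributes at most $C(\|\chi_Mu\|_{s+1}+\|u\|_s)$. The other terms of $[Q,\Phi]$ have order $s$. By \eqref{con},
\begin{equation}\label{QPhi}
\|Q\Phi u\|\le C\mathcal M.
\end{equation}

\emph{Step 3: absorption of $R(u)$.} Let $\delta\le\min(\delta_0,\delta_1)$ and $u\in C_0^\infty(B_{\delta/2})$. Take $\psi\in C_0^\infty(B_\delta)$ with $0\le\psi\le1$ and $\psi=1$ near $\overline B_{\delta/2}$. Put $u_k=2^{ks}\phi_ku$. By pseudolocality,
\begin{equation}\label{tail}
\|(1-\psi)u_k\|_2\le C_\delta8^{-k}\|u\|_{s-1}.
\end{equation}
Apply \eqref{a} to each $\psi u_k$ and use \eqref{QPhi}. This gives
\[
\|\Phi u\|+\sum_j\|tX_j\Phi u\|\le C\delta\mathcal M+C_\delta\|u\|_{s-1},
\]
with $C$ independent of $\delta$. The same bound holds for $\|\chi_Mu\|_s$, by \eqref{con} and interpolation. It also holds for $\|tX_j\langle D\rangle^s\chi_Mu\|$, by \eqref{con}, pseudolocality and the inequality $|t\psi|\le\delta$.

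By \eqref{LP}, this bound therefore holds for $\|u\|_s$. It then holds for $\|tX_ju\|_s$ as well, because the commutators of $tX_j$ with $\Phi$ and with $\langle D\rangle^s\chi_M$ have order $s$. Thus $R(u)\le C\delta\mathcal M+C_\delta\|u\|_{s-1}$. Fixing $\delta$ small, we get
\begin{equation}\label{M}
\mathcal M\le C(\|Qu\|_s+\|u\|_{s-1}).
\end{equation}

\emph{Step 4: the gain.} Suppose $r<\infty$. For $2^k\ge K$, apply \eqref{b} to $\psi u_k$ with $\rho^r=K2^{-k}$. Since $2^k\|\langle D_y\rangle^{-1}u_k\|\le C\|u_k\|$, the last term of \eqref{b} is absorbed once $K$ is fixed large. Using \eqref{tail}, we obtain
\[
\|u_k\|\le C2^{-k/r}\|Qu_k\|+C4^{-k}\|u\|_{s-1}.
\]
This also holds for the finitely many remaining $k$. Combining it with \eqref{con}, \eqref{LP}, \eqref{QPhi} and \eqref{M} gives
\begin{equation}\label{almost}
\|u\|_{s+1/r}+\|\chi_Mu\|_{s+1}\le C(\|Qu\|_s+\|u\|_{s-1}).
\end{equation}
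For $r=\infty$, \eqref{almost} follows directly from \eqref{con} and \eqref{M}.

\emph{Step 5: removal of the last term.} Suppose that the proposition fails for every $\delta$. By \eqref{almost} there are $u^{(\nu)}\in C_0^\infty(B_{1/\nu})$ with $\|u^{(\nu)}\|_{s-1}=1$ and $\|Qu^{(\nu)}\|_s\to0$. By \eqref{almost} and Rellich's theorem, a subsequence converges in $H^{s-1}$ to some $u\ne0$. This limit is supported at the origin and satisfies $Qu=0$ and $\chi_Mu\in H^{s+1}$.

Write $u=\sum_{k=0}^l\delta^{(k)}(t)\otimes c_k(y)$, where $c_l\ne0$ is supported at $y=0$. The polynomial $\hat u$ has degree at least $l$, so $\chi_Mu\in H^{s+1}$ forces $s+1+l<-1/2$. Since $s>-s_*$, this implies $(l+1)\beta<1$.

The coefficient of $\delta^{(l+1)}(t)$ in $Qu$ is
\[
\Bigl((l+1)\sum_{j=1}^N(V_jt)^2-1-iV_{N+1}t\Bigr)\Big|_{t=0}c_l.
\]
The factor multiplying $c_l$ has real part $(l+1)\beta-1\ne0$ at $y=0$. Hence $c_l=0$, a contradiction.
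\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s<s_*$ and $v\in H^{s-1/r}_{\rm loc}$. By Proposition \ref{key}, for test functions $\varphi$ supported in a small ball,
\[
|(v,\varphi)|\le C_v\|\varphi\|_{-s+1/r}\le C_v'\|P^*\varphi\|_{-s}.
\]
The Hahn--Banach theorem gives $u\in H^s$ with $Pu=v$ in that ball. This proves (i). Assertions (ii) and (iii) follow from (i), Lemma \ref{coord} and Theorem \ref{upper} below.
\end{proof}

\section{Examples of locally solvable mixed-type operators}\label{s3}

\subsection{Example 1.} Let $P=f(x)\sum_jD_{x_j}^2+D_t$, where $df\ne0$ on $S$. Here $X_j=D_{x_j}$, $X_0=\langle\nabla f,D_x\rangle$ and $X_{N+1}=D_t$. Hypotheses (HM1) and (A) hold, with $r_0=1$, $r=2$ and $\beta=1$. So $P$ is $H^{s-1/2}$ to $H^s$ locally solvable at each point of $S$, for all $s<3/2$.

The gain $1/2$ is optimal. Near a point where $f>0$, take a real $\phi$ with $f|\nabla\phi|^2=1$. Let $u=\psi e^{i(\lambda\phi-\lambda^2t)}$, with $\psi$ a cutoff. For every $s$ we have $\|u\|_s\approx\lambda^{2s}$ and $\|P^*u\|_s\le C\lambda^{2s+1}$. The necessary estimate \eqref{nec} below then forces $\sigma\le1/2$. In particular, the weight two in the definition of $r$ cannot be lowered.

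\subsection{Example 2.} Let $P=t^{2k+1}D_y^2+D_z+\partial_t$ with $k\ge1$, so that $X_1=t^kD_y$ and $X_2=D_z$. Both (HM2) and (B) fail, but (A) holds. We have $r=r_0=k+1$ and $s_*=\infty$. By Theorems \ref{main} and \ref{upper}, the best gain at the origin is $1/(k+1)$ for every $s$.

\subsection{Example 3.} Let $X_1=D_y-tD_z$ and $P=tX_1^2+\alpha tX_1+\partial_t$, with $\alpha\in\R$. Now (A) fails and (B) holds. The best gain at the origin is $1/2$ for every $s$.

\section{Necessary conditions}\label{s4}

By the uniform boundedness principle, $H^{s-\sigma}$ to $H^s$ local solvability at $x_0$ implies
\begin{equation}\label{nec}
\|u\|_{\sigma-s}\le C\|P^*u\|_{-s}
\end{equation}
for all test functions $u$ supported sufficiently near $x_0$.

\begin{theorem}\label{upper}
Assume only (HM1). If $P$ is $H^{s-\sigma}$ to $H^s$ locally solvable at $x_0$ for some $s$, then $\sigma\le1/r_0$.
\end{theorem}

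\begin{proof}
Let $k\le r_0$ be finite, and take the coordinates of Lemma \ref{coord} for the family $V_0,\dots,V_{N+1}$. Put $\Delta_\epsilon z=(\epsilon^{w_i}z_i)_i$. By \eqref{priv} and Taylor's formula, the pullbacks of $\epsilon V_j$ and of $\epsilon^{-1}t$ under $\Delta_\epsilon$ are bounded in $C^\infty_{\rm loc}$ as $\epsilon\to0$. So are the coefficients of the pullback of $\epsilon Q$.

Fix $\nu>0$ and $0\ne\phi\in C_0^\infty$. Put $\omega=\epsilon^{-\nu}$, and define $u$ by $u(\Delta_\epsilon z)=\phi(z)e^{i\omega z_n}$. Then
\[
(Qu)(\Delta_\epsilon z)=\epsilon^{-1}\omega^2\phi_\epsilon(z)e^{i\omega z_n},
\]
with $\phi_\epsilon$ bounded in $C_0^\infty$. Up to errors that are $O(\epsilon^\infty)$ in every Sobolev norm, $u$ and $Qu$ have frequencies of size $\omega\epsilon^{-k}$. So \eqref{nec} gives $(\omega\epsilon^{-k})^\sigma\le C\epsilon^{-1}\omega^2$, that is, $\sigma(k+\nu)\le1+2\nu$. Letting $\nu\to0$, we get $\sigma\le1/k$.
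\end{proof}

To disprove solvability in distributions, we use H\"ormander's inequality \cite[Lemma 6.1.2]{H1}. It states that local solvability at $x_0$ implies
\[
|(\varphi,\psi)|\le C\|\varphi\|_{C^k}\|P^*\psi\|_{C^k}
\]
for some $k$ and all test functions $\varphi,\psi$ supported near $x_0$. Taking $\varphi=\psi$, we see that $P$ is not locally solvable if every neighborhood of $x_0$ supports test functions $\psi_\lambda$, $\lambda\to\infty$, such that
\begin{equation}\label{quasi}
\sup|\psi_\lambda|\ge1,\qquad\|\psi_\lambda\|_{C^k}=O(\lambda^{C_k}),\qquad\|P^*\psi_\lambda\|_{C^k}=O(\lambda^{-\infty})
\end{equation}
for all $k$.

\begin{theorem}\label{tube}
Let $P=\partial_t+t\sum_{j=1}^NX_j(t,D_y)^2+X_{N+1}(t,D_y)$, where the linear forms $X_1(0,\eta),\dots,X_{N+1}(0,\eta)$ are linearly independent. Then $P$ is locally solvable at the origin if and only if (A) holds there.
\end{theorem}

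\begin{proof}
Sufficiency follows from Theorem \ref{main}. For necessity, write $P^*=-\partial_t+q(t,D_y)$. Let $\mathcal X(t)$ be the span of $X_1(t,\cdot),\dots,X_N(t,\cdot)$, and let a dot denote $\partial_t$.

Suppose that, for all small $t$, we have $\dot X_j\in\mathcal X(t)$ for $j\le N$ and $\dot X_{N+1}\in\mathcal X(t)+\R X_{N+1}$. The coefficients in these relations are smooth by linear independence, so (A) holds. Hence, if (A) fails, one of the two cases below occurs for arbitrarily small $t_0$.

Put $R=\lambda^{1/8}$. In each case we find $\eta_0$, points $t_\lambda\to t_0$, and $\ell\in\{\lambda^{-3/4},\lambda^{-1/2}\}$ with the following properties for $|t-t_\lambda|\le R\ell$:
\begin{itemize}
\item[(a)] $q(t_\lambda,\lambda\eta_0)=0$ and $\partial_tq(t,\lambda\eta_0)\le-c\ell^{-2}$, with $c>0$;
\item[(b)] the polynomial $\theta\mapsto q(t,\lambda\eta_0+R\theta)-q(t,\lambda\eta_0)$ has coefficients $O(\ell^{-1})$.
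\end{itemize}

\emph{Case 1: $\dot X_j(t_0,\cdot)\notin\mathcal X(t_0)$ for some $j\le N$.} This is an open condition, so we may assume $t_0\ne0$. Choose $\eta_0$ annihilating $\mathcal X(t_0)$, with $\dot X_j(t_0,\eta_0)\ne0$ and $t_0X_{N+1}(t_0,\eta_0)<0$. As $\lambda\to\infty$,
\[
\lambda^{-1}q(t_0+\lambda^{-1/2}z,\lambda\eta_0)\longrightarrow t_0z^2\sum_{k=1}^N\dot X_k(t_0,\eta_0)^2+X_{N+1}(t_0,\eta_0)
\]
in $C^1_{\rm loc}$. The limit has a zero with negative derivative. This gives (a), with $t_\lambda=t_0+O(\lambda^{-1/2})$ and $\ell=\lambda^{-3/4}$. The coefficients in (b) are $O(\lambda^{1/2}R)$, as required.

\emph{Case 2: $\mathcal X(t)$ is constant near $0$, and $\dot X_{N+1}(t_0,\cdot)\notin\mathcal X+\R X_{N+1}(t_0,\cdot)$.} Choose $\eta_0$ annihilating the latter space, with $\dot X_{N+1}(t_0,\eta_0)<0$. Then (a) holds with $t_\lambda=t_0$ and $\ell=\lambda^{-1/2}$. The coefficients in (b) are $O(R^2)$.

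Now take $g\in C_0^\infty(\{|\theta|<1\})$ with integral one. Put $\eta=\lambda\eta_0+R\theta$ and
\[
E=\int_{t_\lambda}^tq(t',\eta)\,dt',\qquad u_\lambda=\int e^{iy\cdot\eta+E}g(\theta)\,d\theta.
\]
Then $P^*u_\lambda=0$ and $u_\lambda(t_\lambda,0)=1$. Let $z=(t-t_\lambda)/\ell$. For $|z|\le R$, (a) and (b) give $E\le-cz^2/2+C|z|$, and the $\theta$-derivatives of $E$ are $O(|z|)$.

Integration by parts in $\theta$ shows that each derivative of $u_\lambda$ is
\[
O\bigl(\lambda^Ce^{-cz^2/4}(1+R|y|)^{-l}\bigr)
\]
for all $l$, with $C$ independent of $l$. Multiplying $u_\lambda$ by cutoffs in $z/R$ and in $y$, we obtain \eqref{quasi}.
\end{proof}

\section{Examples of unsolvable equations}\label{s5}

\subsection{Example 1.} By Theorem \ref{tube}, the operator $t(D_y-tD_z)^2+D_z+\partial_t$ is not locally solvable at the origin. It satisfies (HM1), (HM3) and (A2), and $V_0,V_1$ have step two. So (A1) cannot be omitted. This should be compared with Example 3 of Section \ref{s3}.

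\subsection{Example 2.} In $\R^2$, let $f=t$, $X_0=X_1=D_t$, $X_2=tD_y$ and $X_3=-3X_2$. Then
\[
P^*=D_ttD_t+t^3D_y^2-3tD_y-\partial_t
\]
annihilates $e^{i\eta y-\eta t^2/2}$. Take $g\in C_0^\infty((1,2))$ with integral one. The null solutions
\[
\int e^{\lambda\eta(iy-t^2/2)}g(\eta)\,d\eta
\]
equal $1$ at the origin. Outside any neighborhood of it they are $O(\lambda^{-\infty})$, with all their derivatives. Cutting them off gives \eqref{quasi}, so $P$ is not locally solvable at the origin.

Here (HM1), (HM3) and (A1) hold, and the inequality in (B) holds with $\kappa=0$. Thus (A2) cannot be omitted, and (B) cannot be extended to $\kappa=0$. The mechanism is that of the example of Gilioli and Treves \cite{GT}.

\subsection{Example 3.} We show that the range $s<s_*$ is optimal for every finite value of $s_*$. In $\R^2$, let $\alpha>0$, $\Lambda=\langle D\rangle$, and
\[
P=D_ttD_t+D_ytD_y+\alpha\partial_t+t=\Lambda^{1-\alpha}\,t\,\Lambda^{1+\alpha}.
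\]
This operator satisfies (HM1)--(HM3) and (B), and $s_*=\alpha+1/2$. Take $h\in C_0^\infty(\R^2)$ such that $h(0,y)$ is not analytic at $y=0$. We claim that, for the smooth function $v=\Lambda^{1-\alpha}h$, the equation $Pu=v$ has no solution in $H^{s_*}$ near the origin.

Suppose that $u$ is such a solution; we may take it with compact support. Then $w=\Lambda^{1+\alpha}u$ belongs to $H^{-1/2}$, and
\[
tw=h+\Lambda^{\alpha-1}(Pu-v).
\]
The last term is analytic near the origin. Indeed, $Pu-v$ vanishes there, and away from the origin the Bessel kernel of $\Lambda^{\alpha-1}$ is analytic, with exponentially decaying holomorphic extension. So $tw$ is smooth near the origin, and its restriction to $t=0$ does not vanish identically in any neighborhood of $y=0$.

Pairing $w$ with a suitable test function in $y$ gives an element of $H^{-1/2}(\R)$ that equals $\operatorname{pv}(1/t)+c\,\delta(t)$ near $0$, modulo a smooth function. After localization, its Fourier transform tends to $c\mp i\pi$ as $\tau\to\pm\infty$. These limits cannot both vanish, which contradicts membership in $H^{-1/2}$.

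\end{document}
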